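\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Ln}{\operatorname{Ln}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{On exact gauge--independence in one-loop quantum gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the zeta-regularized one-loop path integral of Einstein gravity
on any closed Einstein manifold of dimension $D\ge3$, in any admissible
elliptic gauge. We prove that the logarithmic divergence is
gauge-independent and that all remaining gauge dependence is given by an
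explicit local residue. The complete path integral, with its finite part,
phase and zero mode measure, is the same in all differential gauges if and
only if $D$ is odd. For even $D$ its phase takes every value as the gauge
varies. For $D=4$ the dependence on the two usual gauge parameters is
found in closed form. We also show that the conformal factor rotation has a
Fredholm index. This integer is gauge-independent in every dimension and
defines the phase without any regularization.
\end{abstract}

\section{Introduction}

Since the work of DeWitt, Faddeev and Popov \cite{DFP} it has been known
that on shell the gauge dependence of the graviton determinant is formally
compensated by the ghosts \cite{formal}. For the divergent part of the
effective action this was confirmed in several families of gauges
\cite{KTT,LR,FM}. Vassilevich \cite{V} gave a proof for all linearly
admissible gauges in terms of one-loop determinants only. As he pointed
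out, one step of that proof, the cancellation of two determinants, is
formal and needs a regularization which respects it.

When the gauge condition is compatible with a harmonic expansion, one can
cancel eigenvalues first and regularize afterwards. Explicit cancellations
of this sort are found in \cite{V,GP,VW,FFO}. A general gauge admits no
such expansion, and one has to regularize the graviton and ghost operators
as they stand. The standard method uses their zeta functions \cite{Haw}.
It does not respect the formal argument, because zeta determinants are not
multiplicative \cite{KV,EVZ}. Related difficulties of the proper time
cut-off were studied by Nielsen \cite{Nie}.

The phase poses a second problem. The action has infinitely many negative
modes, whose contours must be rotated \cite{GHP}. Polchinski \cite{Pol}
found that this leaves a phase on the sphere. Ivo, Maldacena and Sun
\cite{IMS} and Shi and Turiaci \cite{ST} extended his result to Einstein
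spaces of positive curvature. They checked gauge-independence in a
two-parameter family of gauges on the sphere \cite{IMS} and in a
one-parameter family on a general space \cite{ST}. In both papers an
infinite power of $i$ is discarded as ultralocal. Finite parts and phases
are now used to compare different saddles \cite{ABBD}, so it is desirable
to know exactly how they depend on the gauge.

The purpose of this paper is to answer this question on closed manifolds
with no formal step. One expects on general grounds that any gauge
dependence is local. We prove this, give a formula for the local term, and
show that it vanishes for all differential gauges precisely in odd
dimensions. The background may have isometries, moduli and negative modes,
and the gauge need not be covariant.

Two features of the method appear to be new. First, we replace each gauge
by a pseudodifferential one which has the same regularized path integral
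and a positive ghost operator. Such gauges form a convex set. We can
therefore compare any two gauges, even if they are separated by gauges
in which the ghost operator degenerates. Second, we count the rotated modes
by the index of the linearised scalar curvature. This gives a precise
meaning, in every gauge, to the subtraction made in \cite{Pol,IMS,ST}.

The remaining tools are borrowed. Schwarz \cite{Sch} obtained local
variation formulae for partition functions of degenerate quadratic
functionals. Rosenberg \cite{Ros} varied determinants and eta invariants
under Hermitian bundle maps. Schiavina and Stucker \cite{SS} proved local
constancy of regularized superdeterminants along certain families of
gauge-fixing operators, with applications to analytic torsion and the
Ruelle zeta function. The parity argument in odd dimensions is due to
Kontsevich and Vishik and to Okikiolu \cite{KV,Ok}. Its connection with
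the dimension of infinite-dimensional spectral subspaces was developed by
Savin and Sternin \cite{SaSt}.

The general proofs are given in section 2. In section 3 we compute the
gauge dependence directly for covariant gauges and show that it is present
on every even-dimensional background. The harmonic expansion is described
in the Appendix.

\section{Proof of exact gauge--independence}

Consider a closed connected Riemannian manifold of dimension $D\ge3$ with
$R_{ij}=\Lambda g_{ij}$. The constant $\Lambda$ is arbitrary and is
positive on the sphere. Adjoints refer to the ultralocal products
$\ip h{h'}=\int\sqrt g\,h^{ij}h'_{ij}$ and
$\ip\xi{\xi'}=\int\sqrt g\,\xi^i\xi'_i$. We use the operators
\begin{gather}
(L\xi)_{ij}=\tfrac1{\sqrt2}(\nabla_i\xi_j+\nabla_j\xi_i),\qquad
(Ch)_{ij}=h_{ij}-\tfrac12g_{ij}h^k_k,\nonumber\\
\Delta\phi=-\nabla^2\phi,\qquad \Delta_1\xi=-(\nabla^2+\Lambda)\xi,\qquad
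(\Delta_2h)_{ij}=-\nabla^2h_{ij}-2R_{ikjl}h^{kl}.
\end{gather}
The quadratic part of the Einstein--Hilbert action is
$\ip h{Kh}/64\pi G_N$, where (see, e.g., \cite{IMS})
\begin{equation}
K=C\Delta_2-CLL^\dagger C=K^\dagger,\qquad KL=0. \label{K}
\end{equation}
Let $\sigma$ denote the principal symbol at a non-zero covector. The map
$\sigma(L)$ is injective. Since $C$ is invertible, (\ref{K}) gives
\begin{equation}
\ker\sigma(K)=\Ran\sigma(L). \label{exact}
\end{equation}

All operators below are classical pseudodifferential operators. A
\emph{gauge} is a real first order operator $G$ from symmetric tensors to
vectors. We call it \emph{admissible} if the ghost operator $M=GL$ is
elliptic and
\begin{equation}
\ker M=\ker L,\qquad \Ran G=\Ran M. \label{adm}
\end{equation}
Condition (\ref{adm}) is the linear admissibility of \cite{V}: every $h$
has a unique decomposition $h=\tilde h+Lv$ with $G\tilde h=0$ and
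$v\perp\ker L$. We call the gauge \emph{differential} if
$G=(1-\nabla^2)^{(1-l)/2}G'$, where $G'$ is a differential operator of
order $l\ge1$ with arbitrary smooth coefficients. The prefactor only
reduces the order to one, and is absent in the usual case $l=1$.

Inverses are understood as generalized inverses, and powers and logarithms
of an operator are set to zero on its kernel. The operators
\begin{equation}
Q=1-LM^{-1}G,\qquad P=1-G^\dagger(GG^\dagger)^{-1}G
\end{equation}
project onto $\ker G$, the first along $\Ran L$ and the second
orthogonally.

Adding the gauge-breaking term $\ip{Gh}{Gh}$, in which any positive weight
has been absorbed, we get the graviton operator
\begin{equation}
H=K+G^\dagger G .
\end{equation}
If $Hh=0$, then $M^\dagger Gh=L^\dagger Hh=0$. As $Gh\in\Ran M$, this
implies $Gh=0$, and then $Kh=0$. Thus
\begin{equation}
\ker H=\ker K\cap\ker G. \label{kerH}
\end{equation}
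The same argument for symbols, together with (\ref{exact}) and the
invertibility of $\sigma(M)$, shows that $H$ is elliptic. This applies in
particular to the transverse gauge $G=L^\dagger$, which is always
admissible. Fix an orthonormal basis $\bar e_\alpha$ of the
finite-dimensional space $\ker K\cap\ker L^\dagger$. Then the tensors
$e_\alpha=Q\bar e_\alpha$ form a basis of $\ker H$. In gauge-independent
coordinates on $\ker K/\Ran L$ the zero mode measure has the density
$\Gamma^{1/2}$, where $\Gamma=\det\ip{e_\alpha}{e_\beta}$.

We need three standard facts. Recall that the Wodzicki residue of an
operator $A$ with homogeneous symbols $a_k(x,p)$ is
\begin{equation}
\res A=(2\pi)^{-D}\int d^Dx\int_{|p|=1}\tr a_{-D}(x,p)\,dS(p).
\label{res}
\end{equation}
\begin{enumerate}
\item[(i)] The powers $A^{z}$ of a non-negative elliptic operator of order
$r>0$ form a holomorphic family of order $rz$. Each of their homogeneous
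symbols at $x$ is determined by finitely many homogeneous symbols of $A$
and their derivatives at $x$ \cite{See}. Hence the positive and negative
spectral projectors $\Pi_\pm$ of a self-adjoint elliptic operator of
positive order are classical of order zero. The projector $\Pi_0$ onto its
kernel has finite rank.

\item[(ii)] The residue is a trace, and it vanishes on projectors
\cite{Wod}. If $F(s)$ is a holomorphic family of order $-2s$, then
$\Tr F(s)$ continues meromorphically from large $\operatorname{Re}s$. At
$s=0$ it has at most a simple pole, with residue $\frac12\res F(0)$. If
$F(0)$ has finite rank, then $F'(0)$ is classical and \cite{KV,PS}
\begin{equation}
\Tr F(s)\big|_{s=0}=\Tr F(0)+\tfrac12\res F'(0). \label{defect}
\end{equation}

\item[(iii)] Let $A$ be self-adjoint, elliptic, of positive order and
smooth in a parameter $t$, with kernel of constant dimension. Then
\begin{equation}
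\partial_t\Tr(\Pi_\pm|A|^{-s})=-s\Tr(\dot AA^{-1}\Pi_\pm|A|^{-s}),
\label{var}
\end{equation}
and $\partial_t$ commutes with the continuation in $s$ \cite{APS}.
\end{enumerate}

For a self-adjoint elliptic $A$ of order two put
\begin{equation}
\zeta_A(s)=\Tr|A|^{-s},\qquad \ln\det|A|=-\zeta'_A(0),\qquad
N(A)=\Tr(\Pi_-|A|^{-s})\big|_{s=0}.
\end{equation}
The last two quantities are finite by (ii). The number $N(A)$ is the
regularized number of negative modes. As in \cite{IMS}, the rotation of
each negative mode contributes a factor $-i$. With
$|M|=(M^\dagger M)^{1/2}$, the one-loop path integral is defined by
\begin{equation}
\ln Z(G)=-\tfrac{i\pi}2N(H)-\tfrac12\ln\det|H|+\ln\det|M|
+\tfrac12\ln\Gamma. \label{Z}
\end{equation}
We omit the classical action and the volume of the isometry group, and
set the normalization mass $\mu$ to one. The dependence of the
determinants on $\mu$ is $\mu^{c(G)}$, where
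\begin{equation}
c(G)=\zeta_H(0)-2\zeta_{|M|}(0).
\end{equation}
Up to the gauge-independent numbers of zero modes, $c(G)$ is the
coefficient of the logarithmic divergence.

In \cite{V} the condition $Gh=0$ is imposed sharply. One integrates over
$\ker G$ with the operator $\tilde K=PKP|_{\ker G}$ and the Jacobian
$J=\det(L^\dagger(1-P)L)^{1/2}$. Since
$L^\dagger(1-P)L=M^\dagger(GG^\dagger)^{-1}M$, we regularize the Jacobian
as $J=\det|M|\,(\det GG^\dagger)^{-1/2}$ and put
\begin{equation}
\tilde Z(G)=e^{-i\pi N(\tilde K)/2}(\det|\tilde K|)^{-1/2}\,J\,
\Gamma^{1/2}. \label{Zt}
\end{equation}
This is (\ref{Z}) with $H$ replaced by the orthogonal direct sum
$\tilde H=PKP+G^\dagger G$, which is shown below to be elliptic. In the
transverse gauge $\tilde H=H$. Writing $K^\perp$ for $\tilde K$ in that
gauge, we get from either definition
\begin{equation}
Z_\perp=e^{-i\pi N(K^\perp)/2}(\det|K^\perp|)^{-1/2}
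(\det L^\dagger L)^{1/2}.
\end{equation}

\begin{proposition}
Let $G$ be any admissible gauge.
\begin{enumerate}
\item[(a)] $c(G)=c(L^\dagger)$, and the same is true with $\tilde H$ in
place of $H$.
\item[(b)] $\ln Z(G)=\ln Z_\perp+\cA(G)$ and
$\ln\tilde Z(G)=\ln Z(G)-\cB(G)$, where $\cA$ and $\cB$ are given by
(\ref{A}) and (\ref{B}). They are integrals of densities determined at
each point by finite jets of the metric and of finitely many homogeneous
symbols of $G$.
\item[(c)] If $D$ is odd and $G$ is differential, then
$\cA(G)=\cB(G)=0$, so that $Z(G)=\tilde Z(G)=Z_\perp$.
\end{enumerate}
\end{proposition}

The proof consists of four steps.

\emph{Step 1. Reduction to positive gauges.} Put
\begin{equation}
\hat G=|M|^{-1}M^\dagger G
=(L^\dagger G^\dagger GL)^{-1/2}L^\dagger G^\dagger G. \label{hat}
\end{equation}
The operator $M|M|^{-2}M^\dagger$ is the orthogonal projector onto
$\Ran M=\Ran G$. Therefore
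\begin{equation}
\hat G^\dagger\hat G=G^\dagger G,\qquad \hat GL=|M| .
\end{equation}
The gauges $G$ and $\hat G$ have the same operators $H$, $\tilde H$, $|M|$,
$P$ and $Q$, and hence the same regularized path integrals.

Call a gauge \emph{positive} if $\Ran G\perp\ker L$ and $GL$ is
self-adjoint, non-negative and elliptic with kernel $\ker L$. A positive
gauge is admissible, because
$\Ran M\subset\Ran G\subset(\ker L)^\perp=\Ran M$. Positive gauges form a
convex set. Indeed, their ghost operators have positive definite principal
symbols, and the kernel of a sum of non-negative operators is the
intersection of the kernels. Both $\hat G$ and $L^\dagger$ are positive,
so the whole segment
\begin{equation}
G_t=(1-t)L^\dagger+t\hat G,\qquad 0\le t\le1, \label{path}
\end{equation}
consists of positive gauges. By (\ref{adm}) and (\ref{kerH}) the kernels of
$M_t$ and $H_t$ have constant dimensions.

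\emph{Step 2. Variation of a positive gauge.} Consider any smooth family
of positive gauges and suppress the label $t$. Define
\begin{equation}
Y=M^{-1}\dot G,\qquad X=LY,
\end{equation}
which have orders $-1$ and $0$. We have $KX=0$, and $GX=\dot G$ because
$\Ran\dot G\perp\ker L$. Hence
\begin{equation}
\dot H=X^\dagger H+HX. \label{cong}
\end{equation}
Insert this in (\ref{var}). As $X$ and $H$ are real, the two terms have
equal traces. Using (ii) we obtain
\begin{equation}
\partial_t\zeta_H(s)=-2s\Tr(X|H|^{-s}),\qquad
\partial_tN(H)=-\res(X\Pi_-), \label{varH}
\end{equation}
where the projectors are those of $H$. For the ghosts $M^{-1}\dot M=YL$,
so $\partial_t\zeta_M(s)=-s\Tr(YLM^{-s})$. Cyclicity of the trace at large
$\operatorname{Re}s$ now gives
\begin{equation}
\partial_t\bigl(\zeta_H(s)-2\zeta_M(s)\bigr)=2s\Tr F(s),\qquad
F(s)=Y\bigl(LM^{-s}-|H|^{-s}L\bigr). \label{F}
\end{equation}
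Since $LM^0=L$ and $|H|^0=1-\Pi_0$, the operator $F(0)=Y\Pi_0L$ has finite
rank. So $\Tr F(s)$ is regular at $s=0$, and $\partial_tc=0$. This is the
first claim of (a).

Differentiate (\ref{F}) at $s=0$ and apply (\ref{defect}):
\begin{equation}
\partial_t\bigl(-\tfrac12\ln\det|H|+\ln\det M\bigr)=
\Tr(X\Pi_0)+\tfrac12\res\bigl[Y(\ln|H|\,L-L\ln M)\bigr]. \label{mod}
\end{equation}
The first term on the right is non-local, and it is cancelled by the zero
mode measure. Indeed, $\dot e_\alpha\in\Ran L$ and
$G\dot e_\alpha=-\dot Ge_\alpha$. As $LM^{-1}G$ is the identity on
$\Ran L$, we find $\dot e_\alpha=-Xe_\alpha$, whence
$\frac12\partial_t\ln\Gamma=-\Tr(X\Pi_0)$. With the notation
$\Ln H=\ln|H|+i\pi\Pi_-$, equations (\ref{varH}) and (\ref{mod}) combine
into
\begin{equation}
\partial_t\ln Z=\tfrac12\res\bigl[M^{-1}\dot G\,(\Ln H\,L-L\ln M)\bigr].
\label{master}
\end{equation}
Integration along (\ref{path}) yields
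\begin{equation}
\cA(G)=\frac12\int_0^1dt\,\res\bigl[M_t^{-1}(\hat G-L^\dagger)
(\Ln H_t\,L-L\ln M_t)\bigr]. \label{A}
\end{equation}

\emph{Step 3. The sharp gauge.} Let $U=Q-P$. From $PQ=Q$ and $QP=P$ we get
\begin{equation}
PU=U,\qquad UP=0,\qquad U^2=0,\qquad GU=0.
\end{equation}
Thus $1+\tau U$ is an operator of order zero with inverse $1-\tau U$. Put
\begin{equation}
\tilde H_\tau=(1+\tau U)^\dagger\tilde H(1+\tau U).
\end{equation}
Since $P(1+U)=Q$ and $Q^\dagger KQ=K$, we have $\tilde H_1=H$. Hence all
the $\tilde H_\tau$ are elliptic, including $\tilde H_0=\tilde H$. The
space $\ker H$ lies in $\Ran P$, where $U$ vanishes. So all the
$\tilde H_\tau$ have this same kernel, and $U\Pi_0=0$.

The family $\tilde H_\tau$ satisfies (\ref{cong}), and therefore
(\ref{varH}), with $X=U$. As $U=PU$, we can write
$\partial_\tau\zeta_{\tilde H_\tau}(s)=2s\Tr F(s)$ with
$F(s)=-U|\tilde H_\tau|^{-s}P$. Here $F(0)=0$, which proves the second
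claim of (a). Applying (\ref{defect}) as before, we get
\begin{equation}
\cB(G)=\frac12\int_0^1d\tau\,\res\bigl[U\Ln\tilde H_\tau\,P\bigr].
\label{B}
\end{equation}
The operators in (\ref{A}) and (\ref{B}) are built from $G$, $K$ and $L$
by sums, products, adjoints, inverses, powers and logarithms. The symbol
calculus, (i) and (\ref{res}) give the locality stated in (b).

\emph{Step 4. Parity.} Call an operator of integer order \emph{regular} if
$a_k(x,-p)=(-1)^ka_k(x,p)$ for all its homogeneous symbols. Differential
operators are regular, and regularity is preserved by sums, products,
adjoints and parametrices. Let $A\ge0$ be regular and elliptic of even
order $r$. The recursion for the resolvent shows that the symbol of
$(A-\omega)^{-1}$ of degree $-r-j$ has parity $(-1)^j$ in $p$ at fixed
$\omega$. The same then holds for the symbol of $A^z$ of degree $rz-j$.

For a differential gauge, $G^\dagger G=G'^\dagger(1-\nabla^2)^{1-l}G'$ is
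regular. By (\ref{hat}) so is $\hat G$. It follows that $G_t$, $M_t$,
$H_t$, $Y$, $P$, $U$ and $\tilde H_\tau$ are regular, since $P$ and $Q$
can be computed from $\hat G$. The projectors
$\Pi_-=\frac12\bigl(1-\Pi_0-H(H^2)^{-1/2}\bigr)$ of both families are
regular too. In both families $F(s)$ the symbol of degree $-2s-j$ has
parity $(-1)^j$. Consequently the symbols of degree $-D$ in (\ref{A}) and
(\ref{B}) have parity $(-1)^D$. For odd $D$ their integrals over the
sphere $|p|=1$ vanish. This completes the proof.

\medskip
The proof used only that $K$ is a real self-adjoint differential operator
of order two, that $L$ is a real differential operator of order one with
injective symbol, and that $KL=0$ and (\ref{exact}) hold. Proposition 1 is
therefore valid on shell also for Yang--Mills theory and for gravity
minimally coupled to Yang--Mills and scalar fields.

Let us turn to the conformal factor rotation. The prescription of
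\cite{Pol,IMS,ST} compares the rotated modes with the modes of one scalar
field. In a general gauge the negative modes of $H$ are not pure trace, so
the comparison requires a map from tensors to scalars. We use the
linearised scalar curvature
\begin{equation}
R'h=\nabla^i\nabla^jh_{ij}+(\Delta-\Lambda)h^k_k .
\end{equation}
It annihilates $\Ran L$ and the transverse traceless (TT) tensors, and
\begin{equation}
R'(\phi g)=(D-1)(\Delta-\lambda_*)\phi,\qquad
\lambda_*=\frac{D\Lambda}{D-1}. \label{Rphi}
\end{equation}

Let $W^k$ denote the Sobolev spaces, and consider the form
$q(h)=\ip h{Hh}$ on tensors in $W^1$. We call a closed subspace $\cN$ a
\emph{rotation subspace} if $q(h)\le-\epsilon\|h\|^2_{W^1}$ on $\cN$ for
some $\epsilon>0$, and $\cN$ has a complement on which $q\ge0$. Rotating
$\cN$ to $i\cN$, with its $q$-orthogonal complement kept real, makes the
action non-negative. By ellipticity of $|H|$, the span $\Pi_-W^1$ of the
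negative modes is an example.

Let $n_{TT}$ be the number of negative eigenvalues of $\Delta_2$ on TT
tensors, and let $n_S$ be the number of eigenvalues $\lambda\le\lambda_*$
of $\Delta$. By the Lichnerowicz--Obata theorem \cite{Oba}, $n_S=D+2$ on
the round sphere, $n_S=1$ on every other space with $\Lambda\ge0$, and
$n_S=0$ for $\Lambda<0$.

\begin{proposition}
For every $D\ge3$, every admissible gauge and every rotation subspace
$\cN$, the map $R':\cN\to W^{-1}$ is Fredholm, with index
\begin{equation}
n=n_{TT}-n_S. \label{n}
\end{equation}
\end{proposition}

To prove this, write $h=\psi+\phi g+L\xi$ with $\psi$ a TT tensor, as in
(\ref{York}) of the Appendix. By (\ref{adm}) and ellipticity, $M$ is an
isomorphism from the vectors in $W^2$ orthogonal to $\ker L$ onto the
$L^2$ closure of $\Ran G$. So $(\psi,\phi,Gh)$ are linear coordinates on
$W^1$, bounded and with bounded inverse. By (\ref{Kphi}),
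\begin{equation}
q(h)=\ip\psi{\Delta_2\psi}-(D-1)(D-2)\ip\phi{(\Delta-\lambda_*)\phi}
+\|Gh\|^2 .
\end{equation}
Let $E$ be the projector which keeps the negative modes of $\psi$ and the
modes of $\phi$ with $\lambda>\lambda_*$, and sets all other coordinates
to zero. On $\cN_0=\Ran E$ the form $-q$ defines a Hilbert norm equivalent
to that of $W^1$. The space $\ker E$ is $q$-orthogonal to $\cN_0$, and
$q\ge0$ on it. By (\ref{Rphi}), the map $R'|_{\cN_0}$ has a kernel of
dimension $n_{TT}$ and a closed range of codimension $n_S$.

Next, $E:\cN\to\cN_0$ is an isomorphism, by a standard argument for
indefinite inner products \cite{Bog}. For $h\in\cN$ we have
$\epsilon\|h\|^2_{W^1}\le-q(h)\le-q(Eh)$. So $E|_\cN$ is injective with
closed range. If it were not onto, some non-zero $h_0\in\cN_0$ would be
$q$-orthogonal to $E\cN$, and hence to $\cN$. Write $h_0=h_-+h_+$ with
$h_-\in\cN$ and $q(h_+)\ge0$. Then
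$q(h_+)=q(h_0-h_-)=q(h_0)+q(h_-)<0$, a contradiction.

Finally, $R'(1-E)$ involves only the modes of $\phi$ with
$\lambda\le\lambda_*$ and has finite rank. Hence $R'|_\cN$ is Fredholm and
has the same index as $R'E|_\cN$, which is (\ref{n}). This completes the
proof.

\medskip
The phase $(-i)^n$ is thus defined without regularization, and depends
neither on the gauge nor on the choice of the rotated directions. For
$\Lambda>0$ its value is the one found in \cite{IMS,ST}, and on the sphere
it is $i^{D+2}$. Its relation to $N(H)$ is established in the next
section.

\section{Quantum gravity on Einstein spaces in a general covariant gauge}

Let $C_b$ act as $1$ on traceless tensors and as $-b$ on the trace part.
Consider the gauges $G=aL^\dagger C_b$ with $a>0$, that is,
\begin{equation}
(Gh)_i=-\sqrt2\,a\Bigl(\nabla^jh_{ij}-\frac1D\nabla_i(1+b)h^k_k\Bigr).
\label{fam}
\end{equation}
The transverse gauge is $a=1$, $b=-1$. The harmonic gauge is $a=1$,
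$b=b_0\equiv(D-2)/2$. We take $b$ to be a real constant or, more
generally, a real rational function $b(\Delta)$ which is bounded on
$[0,\infty)$.

We use the harmonics of the Appendix. On TT tensors $H=\Delta_2$. A
transverse vector $\xi$ with $\Delta_1\xi=\nu\xi$, $\nu>0$, gives
$M\xi=a\nu\xi$ and $HL\xi=a^2\nu L\xi$. The two zeta determinants scale
with opposite powers of $a$ in (\ref{Z}), so these modes make a
gauge-independent contribution.

A scalar harmonic with eigenvalue $\lambda>0$ generates one vector and, if
\begin{equation}
z=D-1-D\Lambda/\lambda
\end{equation}
is positive, two tensors. By (\ref{block}), on these modes
\begin{equation}
M=\frac{2a\lambda}D(z-b),\qquad
H=\frac{2\lambda}D\left[a^2\begin{pmatrix}z&b\sqrt z\\ b\sqrt z&b^2
\end{pmatrix}-b_0\begin{pmatrix}1&\sqrt z\\ \sqrt z&z\end{pmatrix}\right].
\label{MH}
\end{equation}
The operator $M$ is self-adjoint and $\Ran G\perp\ker L$. So the gauge is
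admissible exactly when $z\ne b$ at all non-zero eigenvalues $\lambda$ and
at $\lambda=\infty$. For $\Lambda\neq0$ these conditions cut the half-plane
of constant $(a,b)$ into infinitely many strips, all of which are covered
by Proposition 1.

The determinant of the matrix in (\ref{MH}) is $-b_0M^2$. Its eigenvalues
are therefore $\pm\sqrt{b_0}\,\lambda e^{m\pm\theta}$, where
\begin{equation}
m=\ln\frac{|M|}\lambda=\ln\frac{2a|z-b|}D,\qquad
\sinh\theta=\frac{a^2(z+b^2)-b_0(z+1)}{2a\sqrt{b_0}\,|z-b|}. \label{mth}
\end{equation}
In the product of eigenvalues the gauge parameters cancel, as in
\cite{V,VW}. We shall see that in the zeta functions they do not.

There are two kinds of exceptional modes. The constant mode has
$H=(D-2)\Lambda$ and no ghost partner. On the round sphere there are $D+1$
modes with $z=0$, for which $H=2\lambda a^2b^2/D>0$ and
$|M|/\sqrt H=\sqrt{2\lambda/D}$. Both kinds contribute gauge-independent
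factors. The zero modes of $H$ are TT or constant, so $\Gamma=1$.

Let $\Tr e^{-t\Delta}\sim\sum_jB_jt^{(j-D)/2}$, where $B_j=0$ for odd $j$.
For a function with the expansion
$f(\lambda)=\sum_{k\ge0}f_k\lambda^{-k}$ at large $\lambda$, put
\begin{equation}
\rho(f)=\sum_{1\le k\le D/2}f_k\,\frac{B_{D-2k}}{(k-1)!}. \label{rho}
\end{equation}

\begin{proposition}
For every admissible gauge (\ref{fam}),
\begin{align}
N(H)&=n+B_D-\rho(m-\theta), \label{Nf}\\
\ln|Z|&=\mathrm{const}+\tfrac12\rho(\theta^2)+\tfrac12\rho(m)\ln b_0,
\label{Zf}
\end{align}
where the constant does not depend on $a$ and $b$.
\end{proposition}

To prove this, let $\sum'$ run over the scalar harmonics with $\lambda>0$
and $z>0$, and put $\zeta_*(s)=\sum'\lambda^{-s}$. This function has only
simple poles. Its residue at a positive integer $k$ is $B_{D-2k}/(k-1)!$
if $k\le D/2$ and is zero otherwise. Expanding $f$ to an order higher than
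$D/2$, we get
\begin{equation}
{\sum}'\lambda^{-s}f(\lambda)=\frac{\rho(f)}s+\Phi(f)+O(s),
\end{equation}
where $\Phi$ is linear in $f$. Now expand $e^{-sf}$ in the same way, as
one does in computing the multiplicative anomaly \cite{EVZ}. Since the
poles are simple, the terms of third and higher order in $s$ contribute
$O(s^2)$. Hence
\begin{equation}
{\sum}'(\lambda e^{f})^{-s}=\zeta_*(s)-\rho(f)
+s\bigl[\tfrac12\rho(f^2)-\Phi(f)\bigr]+O(s^2). \label{zf}
\end{equation}
We apply this with $f_\pm=m\pm\theta+\frac12\ln b_0$ for the graviton and
$f=m$ for the ghost. The terms with $\Phi$ add up to a constant in
$\ln|Z|$. The remaining terms give
$\frac14\rho(f_+^2+f_-^2)-\frac12\rho(m^2)$, which is (\ref{Zf}).

The negative modes of $H$ are $n_{TT}$ TT tensors, the constant mode if
$\Lambda<0$, and one mode in each block (\ref{MH}). By (\ref{zf}) the
blocks contribute $\zeta_*(0)-\rho(m-\theta)$. The value $\zeta_*(0)$ is
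$B_D$ minus the number of harmonics omitted from $\sum'$. Adding the
constant mode when $\Lambda<0$ turns it into $B_D-n_S$ in all cases. This
gives (\ref{Nf}) and completes the proof.

\medskip
Apply (\ref{Nf}) to the transverse gauge and combine it with
Proposition 1. We conclude that in \emph{every} admissible gauge $N(H)-n$
is the integral of a local density. For odd $D$ both $B_D$ and $\rho$
vanish. Then in every admissible differential gauge
\begin{equation}
Z(G)=\tilde Z(G)=(-i)^{n}(\det|K^\perp|)^{-1/2}(\det L^\dagger L)^{1/2}.
\label{odd}
\end{equation}
No such identity holds on any even-dimensional background.

\begin{proposition}
On every closed Einstein manifold of even dimension $D\ge4$, the phase of
$Z(G)$ takes all values and $\ln|Z(G)|$ is unbounded as $G$ runs over the
admissible differential gauges. If $\Lambda\ne0$, the gauges (\ref{fam})
with constant $b$ suffice.
\end{proposition}

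For the proof take $a=1$, a small $\varepsilon>0$ and
\begin{equation}
b=D-1+\varepsilon\operatorname{sgn}\Lambda\quad(\Lambda\ne0),\qquad
b=D-1-\varepsilon-(1+\Delta)^{-1}\quad(\Lambda=0).
\end{equation}
The second gauge is differential with $l=3$, because
$(1-\nabla^2)\nabla\phi=\nabla(1+\Delta)\phi$ for $\Lambda=0$. In the two
cases
\begin{equation}
|z-b|=\varepsilon\Bigl(1+\frac{D|\Lambda|}{\varepsilon\lambda}\Bigr),
\qquad
|z-b|=\varepsilon\,\frac{1+(1+\varepsilon^{-1})/\lambda}{1+1/\lambda},
\end{equation}
so both gauges are admissible. For $k\ge1$ the coefficient $m_k$ is a
polynomial in $1/\varepsilon$ of degree $k$. Since $B_0\ne0$, it follows
that $\rho(m)$ is a polynomial in $1/\varepsilon$ of degree exactly $D/2$.

The trace and the determinant of the block $H/\lambda$ are analytic in
$(\varepsilon,1/\lambda)$, and at the origin they equal $D$ and $0$. Its
larger eigenvalue $\sqrt{b_0}\,e^{m+\theta}$ is therefore analytic and
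positive near the origin. So each coefficient of $m+\theta$ stays bounded
as $\varepsilon\to0$. Substituting $\theta=(m+\theta)-m$ in (\ref{Nf}) and
(\ref{Zf}), and using $m_0=\ln\varepsilon+\mathrm{const}$, we find
\begin{equation}
N(H)=-2\rho(m)+O(1),\qquad
\ln|Z|=\rho(m)\ln\varepsilon+O(\varepsilon^{-D/2}).
\end{equation}
Both quantities are continuous in $\varepsilon$ and unbounded. This
completes the proof.

\medskip
Let us write out the result for $D=4$ and constant $b$. Here $b_0=1$,
$z=3-4\Lambda/\lambda$, $B_0=\vol/16\pi^2$ and $B_2=\frac23\Lambda B_0$.
For a function of $z$, formula (\ref{rho}) becomes
\begin{equation}
\rho(f)=\kappa\bigl(\partial_z^2f-\tfrac13\partial_zf\bigr)\big|_{z=3},
\qquad \kappa=\frac{\Lambda^2\vol}{2\pi^2}.
\end{equation}
On $S^4$, $CP^2$ and $S^2\times S^2$ one has $\kappa=12$, $9$ and $8$
respectively. From now on $\theta$ denotes its value at $z=3$. Put
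\begin{equation}
w=\frac1{3-b},\qquad \sinh\theta=\frac{a^2(3+b^2)-4}{2a}\,|w|,\qquad
u=\frac{(b+1)(a^2b-1)}{2a\cosh\theta}\,w|w| .
\end{equation}
Differentiation of (\ref{mth}) gives $\partial_zm=w$,
$\partial_z^2m=-w^2$, $\partial_z\theta=-u$ and
$\partial_z^2\theta=2wu-u^2\tanh\theta$. The transverse gauge has $u=0$
and $w=\frac14$. Hence on any closed Einstein four-manifold
\begin{equation}
\cA=\kappa\left[u^2+u\Bigl(\theta-\frac{i\pi}2\Bigr)
\Bigl(2w+\frac13-u\tanh\theta\Bigr)
-\frac{i\pi}2\Bigl(w^2+\frac w3-\frac7{48}\Bigr)\right]. \label{A4}
\end{equation}
The real part vanishes on the curve $a^2b=1$. This is just the
one-parameter family used in \cite{GP,VW,ST}, so the gauge dependence of
$|Z|$ cannot be detected within that family.

As an example take $S^4$ with the harmonic gauge condition $b=1$, and vary
only the weight $a$ of the gauge-breaking term. Then $\sinh\theta=a-1/a$.
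With $y=\tanh\theta$ we have $u=y/4$ and
\begin{equation}
\ln\frac{Z(a)}{Z(1)}=\frac34y^2+\Bigl(\theta-\frac{i\pi}2\Bigr)
\Bigl(4y-\frac34y^3\Bigr). \label{S4}
\end{equation}
For $0<a<\infty$ the phase sweeps an interval of length $13\pi/4$, which
is more than a full circle. The modulus grows as $a^{13/4}$ in the Landau
limit $a\to\infty$.

This example also provides a check on section 2. At $a=1$, up to operators
of finite rank, $X=LM^{-1}G$ and $\Pi_-$ projects onto the trace part. By
(\ref{block}) the diagonal element of $X$ on the trace mode is $-1/(z-1)$.
Since $\res f(\Delta)=2\rho(f)$ by (ii), formula (\ref{varH}) gives
$\partial_aN=2\rho\bigl((z-1)^{-1}\bigr)=24(\frac14+\frac1{12})=8$. From
(\ref{S4}) we get $\partial_a(4y-\frac34y^3)=8$ as well.

\section{Conclusions}

We have replaced the formal cancellation of determinants in \cite{V} by
an exact identity between zeta-regularized path integrals. It holds for
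all admissible elliptic gauges on all closed Einstein manifolds with
$D\ge3$. The logarithmic divergence is gauge-independent, with no
assumption that the regularization preserves BRST symmetry. In odd
dimensions the whole path integral is the same in all differential gauges
and is given by (\ref{odd}).

In even dimensions both the modulus and the phase of $Z(G)$ depend on the
gauge. This does not contradict calculations in which eigenvalues are
cancelled before regularization, but it must be taken into account when
the determinants of $H$ and $M$ are computed separately.
Gauge-independence is then restored by subtracting the local term
(\ref{A}). This term is complex, so a real renormalization of the
couplings does not absorb it. The index (\ref{n}) defines a phase which is
gauge-independent in every dimension and differs from the zeta-regularized
one by a local term.

Our proofs do not cover non-elliptic gauges, higher loops or manifolds
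with boundary. In the last case the boundary conditions themselves depend
on the gauge, and the reduction (\ref{hat}) would have to be modified.

\section*{Appendix: Harmonic expansion on Einstein spaces}

We collect here the formulae for the standard decomposition of symmetric
tensors \cite{GP,Besse}. Commuting derivatives on an Einstein space gives
\begin{equation}
\begin{gathered}
L^\dagger CL=\Delta_1,\qquad \Delta_2L=L\Delta_1,\\
\Delta_1\nabla\phi=\nabla(\Delta-2\Lambda)\phi,\qquad
\Delta_2(\phi g)=g\,(\Delta-2\Lambda)\phi .
\end{gathered} \label{ids}
\end{equation}

(i) \emph{TT tensors.} They form the orthogonal complement of all tensors
$L\xi+\phi g$. This space is preserved by $\Delta_2$, and $K=\Delta_2$ on
it.

(ii) \emph{Transverse vectors.} If $\nabla^i\xi_i=0$, then $L\xi$ is
traceless and $L^\dagger L\xi=\Delta_1\xi$. Thus the eigenvalues $\nu$ of
$\Delta_1$ on transverse vectors are non-negative, and $\nu=0$ corresponds
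to the Killing vectors.

(iii) \emph{Scalar harmonics.} Let $\Delta\phi=\lambda\phi$ with
$\|\phi\|=1$, and put $T_2=\phi g/\sqrt D$. For $\lambda=0$ we have
$KT_2=(D-2)\Lambda T_2$. For $\lambda>0$ consider the unit vector
$v=\nabla\phi/\sqrt\lambda$. The trace part of $Lv$ is
$-\sqrt{2\lambda/D}\,T_2$. By (\ref{ids}),
\[
\ip{Lv}{CLv}=\lambda-2\Lambda=\frac{2\lambda}D(z-b_0),
\]
with $z=D-1-D\Lambda/\lambda$ and $b_0=(D-2)/2$. Since $C$ acts as $-b_0$
on the trace part, the traceless part of $Lv$ has the squared norm
$2\lambda z/D$. In particular $z\ge0$. Equality occurs only on the round
sphere, for the $D+1$ harmonics with $\lambda=\lambda_*$ \cite{Oba}, and
then $T_2$ is pure gauge. For $z>0$ let $T_1$ be the normalized traceless
part of $Lv$. In the basis $T_1,T_2$ we have $\Delta_2=\lambda-2\Lambda$
and $C=\operatorname{diag}(1,-b_0)$. Then (\ref{K}) gives
\begin{equation}
Lv=\sqrt{\frac{2\lambda}D}\begin{pmatrix}\sqrt z\\-1\end{pmatrix},\qquad
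K=-\frac{2b_0\lambda}D\begin{pmatrix}1&\sqrt z\\ \sqrt z&z\end{pmatrix}.
\label{block}
\end{equation}
The first identity in (\ref{ids}) also shows that tensors generated by
orthogonal harmonics of types (ii) and (iii) are orthogonal. Hence
$L^\dagger$ acts in each block as the transpose of $L$. Together with the
TT tensors these modes are complete.

Trading $T_1$ for $Lv$, we obtain the decomposition
\begin{equation}
h=\psi+\phi g+L\xi, \label{York}
\end{equation}
with $\psi$ a TT tensor and $\xi\perp\ker L$. It is unique if on the round
sphere the harmonics with $\lambda=\lambda_*$ are omitted from $\phi$. The
field $\phi$ is recovered from $R'h$ by (\ref{Rphi}), its constant mode
being fixed by $\int\sqrt g\,h^k_k$ when $\Lambda=0$. Then
$\xi=(L^\dagger L)^{-1}L^\dagger(h-\phi g)$. So
$h\mapsto(\psi,\phi,\xi)$ is bounded from $W^1$ to
$W^1\times W^1\times W^2$. Finally, $KL=0$ and the values of
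$\ip{T_2}{KT_2}$ found above give
\begin{equation}
\ip h{Kh}=\ip\psi{\Delta_2\psi}
-(D-1)(D-2)\ip\phi{(\Delta-\lambda_*)\phi}. \label{Kphi}
\end{equation}

\end{document}
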